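# On the Boundary of the Support and Pathwise Uniqueness for Non-negative Stochastic Heat Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-negative solutions of the one-dimensional stochastic heat equation with noise coefficient $X^\gamma$, $1/2\le\gamma<1$. We prove that $P(0<X(t,x)\le y)=y^{\alpha(\gamma)+o(1)}$ as $y\downarrow0$ for some exponent $\alpha(\gamma)$. For $\gamma<(9-\sqrt6)/10=0.655\ldots$ this exponent governs pathwise uniqueness, which holds if $\alpha(\gamma)>3-4\gamma$ and fails if $\alpha(\gamma)<3-4\gamma$. The second assertion is the converse of a conjecture of Mueller, Mytnik and Perkins.

## 1. Introduction

We consider continuous non-negative mild solutions, of subexponential growth in $x$, of

$$\frac{\partial X}{\partial t}=\frac12\frac{\partial^2X}{\partial x^2}+X^\gamma\dot W,\qquad X_0=f. \tag{1.1}$$

Here $1/2\le\gamma<1$, $\dot W$ is a space-time white noise, and $f$ belongs to the set $\mathcal C$ of non-negative continuous functions on $\mathbb R$ with compact support. Solutions exist, have bounded moments on bounded time intervals, and stay in $\mathcal C$ [11, 14]. Their law $P_f$ is unique, so $X$ is a strong Markov process. For $\gamma>1/2$ this is due to Mytnik [12], and for $\gamma=1/2$, $X$ is the density of super-Brownian motion. For a constant $\theta>0$, the law of $X(t,x)$ under $P_\theta$ means the monotone limit of its laws under $P_f$ as $f\uparrow\theta$.

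We say that *pathwise uniqueness* holds if, for every $f\in\mathcal C$, any two solutions driven by the same noise coincide. The coefficient fails to be Lipschitz only at zero, which suggests two questions.

1. How does $P(0<X(t,x)\le y)$ behave as $y\downarrow0$?
2. Does the answer determine whether pathwise uniqueness holds?

Both come from Mueller, Mytnik and Perkins [10]. For $\gamma=1/2$ they found the order $y^{2\lambda_0-1}$, where $-\lambda_0\in(-1,-1/2)$ is the lead eigenvalue of a killed Ornstein–Uhlenbeck generator. They also found the dimension of the boundary of the support (see also [6]). For $\gamma>1/2$ they predicted a power law, and conjectured that

$$P(0<X(t,x)\le y)\le Cy^\alpha\ \text{ for some }\alpha>3-4\gamma\quad\Longrightarrow\quad\text{pathwise uniqueness}. \tag{1.2}$$

Pathwise uniqueness holds for $\gamma>3/4$ [13] and for $\gamma=3/4$ [8]. Below $3/4$ it fails for signed solutions [9], and with immigration it fails for $\gamma\le1/2$ [2, 3]. Li and Sun [7] recently showed that it fails for (1.1) when $\gamma=1/2$. The preprint [15] establishes a strengthened form of (1.2), gives ranges of uniqueness and non-uniqueness, and shows that uniqueness is equivalent to the measurability of $\{X(1,0)=0\}$ with respect to the noise. A sharp threshold for the related equation with stable branching is obtained in [16].

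Our main result is that the exponent $3-4\gamma$ in (1.2) is the true dividing line, in an explicit range of $\gamma$. We first need the predicted power law.

**Theorem 1.1.** *For each $\gamma\in[1/2,1)$ there is an $\alpha(\gamma)\in[0,\infty)$ such that for all $\theta,t>0$,*
$$P_\theta(0<X(t,0)\le y)=y^{\alpha(\gamma)+o(1)}\quad\text{as }y\downarrow0.$$

**Theorem 1.2.** *Let $\gamma_*=(9-\sqrt6)/10=0.655\ldots$*

*(a) If $1/2\le\gamma<\gamma_*$ and $\alpha(\gamma)<3-4\gamma$, then pathwise uniqueness fails in (1.1).*

*(b) If $1/2\le\gamma<3/4$ and $\alpha(\gamma)>3-4\gamma$, then pathwise uniqueness holds in (1.1).*

**Remark 1.3.** The new results are Theorems 1.1 and 1.2(a). Part (b) is a form of (1.2), for which the credit belongs to [15]. We include a short proof so that both parts refer to the same exponent. The closest analogue of (a) is [16], whose equation has the branching property that (1.1) lacks for $\gamma>1/2$. We have not been able to compare the proofs, and we use no result of [15] or [16].

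Since $\alpha(1/2)=2\lambda_0-1<1$ by [10], part (a) recovers the failure of pathwise uniqueness for super-Brownian motion. We do not compute $\alpha(\gamma)$, and so do not show that there is a single transition point in $\gamma$. The case $\alpha(\gamma)=3-4\gamma$ remains open, as does (a) for $\gamma_*\le\gamma<3/4$.

Here is the idea. Put
$$a=\frac1{2(1-\gamma)}\ge1,\qquad q=a+1.$$
If $X$ solves (1.1), so does $r^{-a}X(r^2t,x_0+rx)$, which we call $X$ *at scale $r$*. Masses scale like $r^q$. Heuristically, about $r^{a\alpha-3}$ boxes of size $r^2\times r$ meet the boundary of the support, and changing the noise in one of them changes the mass by $r^q$. The total change diverges when
$$a\alpha-3+q<0,\quad\text{that is,}\quad\alpha<3-4\gamma. \tag{1.3}$$

These changes have both signs and could cancel. We show that under pathwise uniqueness they do not, because a perturbation of mass $m$ is carried by an event of probability $m^{1+o(1)}$ on which it becomes almost macroscopic (Proposition 5.1). The amplification occurs when a small island of one solution dies just before the corresponding island of the other. It follows that the noise in a single, arbitrarily small box is pivotal with probability bounded below. This is impossible for a measurable function of the noise.

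Law-preserving perturbations at points of low density were used in [7], and counting pivotal sites is familiar from the theory of noise sensitivity [1, 5].

Sections 2 and 3 contain estimates valid for all $\gamma$. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5, subject to Proposition 5.1, which is proved in Section 6.

**Convention.** $p_t$ and $S_t$ are the Brownian density and semigroup, $|f|=\int f$, and $\|\cdot\|_k$ is the norm in $L^k(P)$. A solution *avoids* a space-time set if it vanishes there, and otherwise *hits* it. A quantity depending on a small parameter $r$ is *negligible* if it is $O(r^k)$ for every $k$. An event is *overwhelming* if its complement has negligible probability. Constants $c,C$ may change from line to line. In exponents, $C$ depends only on $\gamma$ and $\alpha$.

## 2. Moments, Hitting Probabilities and Convexity

A *pair* consists of solutions $u\le v$ driven by the same noise. We then write $w=v-u$, $e=v^\gamma-u^\gamma$ and $M_t=|w_t|$. Thus $\partial_tw=\frac12w''+e\dot W$, the martingale $M$ has square function $\iint e^2$, and
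$$0\le e\le w^\gamma,\qquad u^{1-\gamma}e\le\gamma w.$$
Let $\sigma_n(z)=z(z+1/n)^{\gamma-1}$. We use three standard facts.

**(C1)** Any solution $u$ can be completed, on an extended space, to a pair with any given $v_0\in\mathcal C$, $v_0\ge u_0$. To see this, solve for $w$ with the Lipschitz coefficient $\sigma_n(u+w)-\sigma_n(u)$. The solution is non-negative [14], and one takes a weak limit of $(u,w,W)$.

**(C2)** The sum of two solutions is a solution until their supports meet. By uniqueness in law, parts of $X$ with disjoint supports therefore evolve as independent solutions until then.

**(C3)** Under pathwise uniqueness, $X$ is a measurable function of the initial value and the noise (Yamada–Watanabe). By (C1) it is increasing in the initial value. The parts in (C2) are the solutions driven by the given noise. A solution stopped when its support leaves an open set depends only on the noise over that set.

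**Lemma 2.1.** *Let $t\le t_*$. The constants below depend only on $\gamma,t_*,k$.*

*(a) For $\Lambda\ge1$, $\ \|X(t,x)-S_tf(x)\|_k\le C\Lambda^{\gamma-1}(\Lambda+S_tf(x))$.*

*(b) If $f\le1$, then $\|\sup_{[0,t_*]\times[x,x+1]}X\|_k\le C$. If $|f|\le1$, the same holds over $[1,t_*]\times[x,x+1]$.*

*(c) Let $w,U\ge0$ have bounded moments and solve heat equations with non-positive drifts and noise coefficients $e,e'$, where $ee'\le wU$. Then $E[w(t,x)U(t,y)]\le C\,S_tw_0(x)S_tU_0(y)$.*

*Proof.* Write $p_{t-s}(x-z)p_s(z-z')$ as $p_t(x-z')$ times a Gaussian density in $z$ of variance $s(t-s)/t$. For $f,g\ge0$ this gives
$$\int p_{t-s}(x-z)p_{t-s}(y-z)S_sf(z)S_sg(z)\,dz\le\sqrt{\tfrac t{s(t-s)}}\;S_tf(x)S_tg(y). \tag{2.1}$$
In (c), Itô's formula bounds the left side by
$$S_tw_0(x)S_tU_0(y)+\int_0^t\!\!\int p_{t-s}(x-z)p_{t-s}(y-z)E[wU(s,z)]\,dz\,ds.$$
Iterating with (2.1) gives a convergent series, which proves (c). For (a), let $U=\Lambda+X$, so that $X^\gamma\le\Lambda^{\gamma-1}U$. Burkholder's inequality and the same iteration give $\|U(t,x)\|_k\le CS_tU_0(x)$, and one more application gives (a). Part (b) follows from (a) and Kolmogorov's criterion. ∎

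Taking $U=1+w$ in (c) and scaling, we get for any pair
$$E\int_0^{\rho^2}\!\!\int e^2\le CM_0(\rho^q+M_0). \tag{2.2}$$

**Lemma 2.2.** *(a) $P_f(X\text{ hits }[r^2/2,r^2]\times[x-r,x+r])\le Cr^{-a}S_{2r^2}f(x)$.*

*(b) $P_f(X_t\ne0)\le Ct^{-q/2}|f|$.*

*(c) If $d(y)$ is the distance from $y$ to $A\subset\mathbb R$, then $P_f(X\text{ hits }(0,t]\times A)\le C\int f\,d^{-q}e^{-d^2/16t}$.*

*(d) If $|f|\le t^{q/2}$, then $P_f(|X_t|\ge ct^{q/2})\ge ct^{-q/2}|f|$.*

*Proof.* In (a) take $r=1$ and $x=0$. Let $\chi$ be a smooth cutoff equal to $1$ on $[-2,2]$ and $0$ off $[-3,3]$. Set $\beta=(1-\gamma)/2\gamma$ and
$$g=(\tfrac12-t)_+^2+(|x|-1)_+^4,\qquad\psi=p_{2-t}(x)+\chi(x)(g+1/n)^{-1/2\beta}.$$
Since $|g_t|+|g_{xx}|\le Cg^{1/2}$ and $g_x^2\le Cg^{3/2}$, we have $(\partial_t+\frac12\partial_x^2)\psi\le C\psi^{1+\beta}1_{[-3,3]}$, uniformly in $n$. Let $Z_t=\langle X_t,\psi_t\rangle$. For $A\ge1$,
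$$X\psi^{1+\beta}\le A^\beta X\psi+Z+A^{\gamma-1}Z^{1-2\gamma}X^{2\gamma}\psi^2.$$
Indeed, if neither of the first two terms suffices, then $\psi>A$ and $X/Z>\psi^{-1-\beta}$, and the third does.

Let $G(z)=z-z^{3-2\gamma}/3$, so that $G''=-cz^{1-2\gamma}$. For large $A$, Itô's formula shows that $e^{-Ct}G(Z_t)$ is a supermartingale until $Z$ leaves $(0,1)$. Hence $P(\sup_{t\le1}Z_t\ge1)\le CZ_0\le CS_2f(0)$. If $X$ hits the box, then $\sup Z\to\infty$ as $n\to\infty$. This proves (a).

Summing (a) over boxes gives (b) and (c), where in (c) we use the scales $r^2=2^{-j}t$. For (d) take $t=1$. By (b), $E[|X_1|;|X_1|\ge c]\ge|f|/2$ for small $c$. By (2.2), $E|X_1|^2\le C|f|$. Now apply Cauchy–Schwarz. ∎

The next lemma replaces the branching property. Part (a) uses the argument of Cox, Fleischmann and Greven [4]. Let
$$b_f(t,x,\lambda)=E_f\big[X(t,x)e^{-\lambda X(t,x)}\big],$$
and write $b_\theta(t,\lambda)$ for a constant initial value.

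**Lemma 2.3.** *(a) Let $F(f)=E_f[e^{-\langle X_t,\mu\rangle};X\text{ avoids }K]$, where $K$ is compact or empty and $\mu$ is a finite measure of compact support. Then $F$ is decreasing, $z\mapsto F(f+zg)$ is convex on $[0,\infty)$, and*
$$F(f)-F(f+g)\le1-F(g).$$

*(b) If $f\le\theta$, then $\int b_f(t,x,\lambda)\,dx\ge\theta^{-1}|f|\,b_\theta(t,\lambda)$.*

*(c) If $f\le\theta'$ and $\theta\le\theta'$, then $b_f(t,x,\lambda)\le(\theta'/\theta)\,b_\theta(t,\lambda)+S_t(\theta-f)^+(x)$.*

*Proof.* On the lattice $n^{-1}\mathbb Z/n\mathbb Z$ consider $dX=\frac12\Delta_nX\,dt+\sqrt n\,\sigma_n(X)\,dB$. The usual tightness argument (as in [11]) and uniqueness in law show that these systems converge to $P_f$. They are order preserving, so for ordered initial values the mean distance between solutions solves the discrete heat equation. As $ze^{-\lambda z}$ is $1$-Lipschitz, $b_\theta$ is also the limit of its lattice versions. It therefore suffices to work on the lattice.

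(a) Consider the bounded, non-negative, decreasing functions $F$ with
$$F(f+g+h)+F(f)\ge F(f+g)+F(f+h)\quad\text{for all }f,g,h\ge0.$$
This class contains the functions $e^{-\langle f,\mu\rangle}$. It is closed under products and under the discrete heat flow. It is also closed under the semigroup of a driftless diffusion in one coordinate, because such a semigroup preserves monotonicity and convexity. By Trotter's formula and the Markov property, it contains all multi-time Laplace functionals of $X$. The indicator of avoiding $K$ is a limit of $\exp(-j\sum_{i\le j}X(t_i,x_i))$, and (a) follows.

(b), (c) Let $\xi$ be the random walk with generator $\frac12\Delta_n$, started at $y$. Under $\hat E_{f,y}$, give $X$ the extra drift $n\sigma_n^2(X)/X$ at the site $\xi_t$. Comparing backward equations shows that
$$b_f(t,x,\lambda)=\sum_yf(y)H(f;y,x),\qquad H(f;y,x)=\hat E_{f,y}\big[e^{-\lambda X(t,x)};\xi_t=x\big].$$
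Given $\xi$ the system is order preserving, so $H$ is decreasing in $f$. By translation invariance, $H(\theta;y,x)$ sums to $b_\theta/\theta$ over either variable. This gives (b). It also gives $b_{f\vee\theta}\le(\theta'/\theta)b_\theta$, and hence (c). ∎

## 3. The Solution Near Its Small Values

We first fix some constants that depend only on $\gamma$. Let $\varphi=1_{[-1,1]}$. By Lemma 2.1(a) there is a $\Lambda_0\ge1$ such that $E_fe^{-\langle X_t,\mu\rangle}\le1/4$ whenever $f$ is supported in $[-2,2]$, $|f|=\Lambda_0$, $t\in[1,2]$, and $\mu$ is a measure on $[-1,1]$ of mass at least $1$. Put $c_1=1/(8\Lambda_0)$. For such $t,\mu$ and $F$ as in Lemma 2.3(a), convexity gives
$$F(g)-F(g+w)\ge2c_1|w|\quad\text{if }F(g)\ge\tfrac12,\ \operatorname{supp}w\subset[-2,2],\ |w|\le1. \tag{3.1}$$

Define the *barrier*
$$\mathcal K=\big([1,T]\times\{L\le|x|\le9L\}\big)\cup\big(\{T\}\times[-L,L]\big).$$
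By Lemma 2.2 we may choose $T\ge4$, and then $L\ge3$, so that $P_w(X\text{ hits }\mathcal K)\le c_1|w|$ for all $w$ supported in $[-2,2]$.

Let $\psi(x)=e^{-x^2/10T}$. Choose $\delta>0$ so that $\langle g,\psi\rangle\le\delta$ implies $\int_{-2}^2g\le1$ and
$$P_g(X\text{ avoids }[1,T]\times[-9L,9L])\ge1/2.$$

For $t\in[1,2]$, let $F(f)=P_f(X\text{ avoids }\mathcal K)$, and let $F'(f)$ be either
$$E_f[e^{-\langle X_t,\varphi\rangle};X\text{ avoids }\mathcal K]\quad\text{or}\quad P_f\big(X\text{ avoids }\mathcal K\cup(\{t\}\times[-L,L])\big).$$
If $\langle g+w,\psi\rangle\le\delta$ and $w$ is supported in $[-2,2]$, then (3.1) and Lemma 2.3(a) give
$$F'(g)-F'(g+w)\ge F(g)-F(g+w)+c_1|w|. \tag{3.2}$$

The next two lemmas lead from a small value of the density to a state where (3.2) applies.

Given small $r,\eta>0$, let $n=\lfloor\eta\log_2(1/r)\rfloor$ and $\rho_j=2^{n-j}r$ for $0\le j\le n$. Given $t\in[1,2]$ and $x$, let $t_j=t-\rho_j^2$. Let $u$ be a solution, and let $w$ be either $u$ itself or the difference of a pair $(u,v)$. Put $Z_j=S_{\rho_j^2}u_{t_j}(x)$, call $j$ *good* if $Z_j\le\Lambda\rho_j^a$, and set
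$$R_j=1_{\{j\text{ good}\}}\,\rho_j^{-q}\int_{|y-x|\le\Lambda\rho_j}w(t_j,y)\,dy.$$

**Lemma 3.1.** *For all $\eta,k$ there are $\Lambda,C$ such that if $w_0\le1$ or $|w_0|\le1$, then for any stopping time $\tau$,*
$$E\big[w(t,x)e^{-u(t,x)/r^a};\tau\ge t\big]\le Cr^{a-q\eta}\sum_{j<n}E[R_j;\tau\ge t_j]+Cr^k.$$

*Proof.* Fix a large $\kappa$ and let $G_j=1\wedge(\Lambda\rho_j^a/Z_j)^\kappa$. If $j$ is not good, apply Lemma 2.1(a) at scale $\rho_j$, with $Z_j/\rho_j^a$ as its parameter. Since $Z_{j+1}=E[u(t,x)|\mathcal F_{t_{j+1}}]$, we get
$$P(Z_{j+1}\le Z_j/\sqrt2\mid\mathcal F_{t_j})\le C_\kappa(\rho_j^a/Z_j)^{\kappa+1}.$$
For large $\Lambda$ this gives $E[G_{j+1}|\mathcal F_{t_j}]\le2^{1-\kappa/2}G_j$. If $j$ is good, then $G_{j+1}\le1=G_j$. In the same way, $E[e^{-u(t,x)/r^a}|\mathcal F_{t_n}]\le CG_n$. So if $N$ is the number of $j<n$ that are not good,
$$E[e^{-u(t,x)/r^a};N\ge n/2]\le C2^{-(\kappa/2-1)n/2}\le Cr^{2k}$$
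for large $\kappa$. As $\|w(t,x)\|_2\le C$, the event $\{N\ge n/2\}$ contributes at most $Cr^k$.

Now let $\psi_j=p_{2\rho_j^2}(x-\cdot)$ and fix a large $A$. The function $S_{t_{j+1}-t_j}\psi_{j+1}=p_{5\rho_j^2/4}(x-\cdot)$ is at most $2\psi_j$. If $\Lambda$ is large, it is at most $\psi_j/A$ at distance more than $\Lambda\rho_j$ from $x$. Let $N_j$ be the minimum of $n/2$ and the number of good $i<j$, and set
$$V_j=2^{-j}A^{N_j-n/2}\langle w_{t_j},\psi_j\rangle1_{\{\tau\ge t_j\}}.$$
The two kernel bounds give $E[V_{j+1}|\mathcal F_{t_j}]\le V_j+C\rho_j^aR_j1_{\{\tau\ge t_j\}}$. Hence
$$E[w(t,x);N<n/2,\tau\ge t]\le C2^nEV_n\le C2^n\Big(A^{-n/2}+\rho_0^a\sum_jE[R_j;\tau\ge t_j]\Big).$$
Choose $A$ so that $2^nA^{-n/2}\le Cr^k$, and note that $2^n\rho_0^a\le r^{a-q\eta}$. ∎

Call $f$ *$\Lambda$-tame* if $\langle f,\psi^{1/4}\rangle\le\Lambda$. Put $\rho_j'=\rho_j/\sqrt{40T}$. Comparing Gaussian weights shows the following, with $\Lambda'$ and $c$ depending on $\Lambda$.

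**(T)** If $j$ is good, then at scale $\rho'_j$, around one of a fixed finite set of points $x+i\rho_j'/2$ ($i\in\mathbb Z$), $u_{t_j}$ is $\Lambda'$-tame and $w_{t_j}$ gives mass at least $cR_j$ to $[-\frac14,\frac14]$.

**Lemma 3.2.** *For all $\Lambda,\varepsilon>0$ there are $t_1,m_0,c\in(0,1)$ with the following property. If $(u,v)$ is a pair, $u_0$ is $\Lambda$-tame, $w_0$ is supported in $[-\frac12,\frac12]$ and $m=|w_0|\le m_0$, then*
$$E[\langle w_{t_1},\varphi\rangle;\langle v_{t_1},\psi\rangle\le\delta]\ge cm^{1+\varepsilon}.$$

*Proof.* We change measure so that $u$ is killed faster than $w$. Write $t=t_1$ and $I=[-R,R]$. Let $\tau$ be the first time at which $\iint_Iu^{2-2\gamma}$ reaches $A$. Under $\tilde P$, give the noise the drift $-(H/t)1_Iu^{1-\gamma}$ up to time $t\wedge\tau$. Until then $u$ is killed on $I$ at rate $H/t$, while $w$ is killed at a rate between $0$ and $\gamma H/t$.

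The process $N_s=\langle w_s,S_{t-s}\varphi\rangle$ is a $\tilde P$-supermartingale. For small $t$,
$$\tilde EN_t\ge e^{-\gamma H}m/2.$$
Let $S^H$ be the heat semigroup with killing rate $(H/t)1_I$. Then $U_s=\langle u_s,S^H_{t-s}\psi\rangle$ is a martingale up to time $\tau$. For $R\ge R(H)$ we have $S_t^H\psi\le Ce^{-H}\psi^{1/4}$, uniformly in $t\le1$. This is because $S_t\psi\le C\psi^{1/2}$, and paths starting in $[-R/2,R/2]$ leave $I$ with probability at most $4e^{-R^2/8}$. Thus $U_0\le Ce^{-H}\Lambda$.

We have $eu^\gamma\le w(1+u)$ and $e^2\le w(1+w)$. Itô's formula, Lemma 2.1(c) and (2.1) therefore give
$$\tilde E[N_t\langle u_t,\psi\rangle;\tau>t]\le Cm\big(e^{-H}\Lambda+(1+\Lambda)\sqrt t\big),\qquad\tilde E[N_t\langle w_t,\psi\rangle]\le Cm(m+\sqrt t),$$
$$\tilde E[N_t;\tau\le t]\le A^{-1}\int_0^t\tilde E\Big[N_s\int_I(1+u_s)\Big]ds\le C_{R,\Lambda}\,m/A.$$
Let $Y=N_t1_{\{\langle v_t,\psi\rangle\le\delta\}}$. Since $\gamma<1$, we can choose $H$ and $R$ large, then $t$ and $m_0$ small, and then $A$ large, so that Markov's inequality gives $\tilde EY\ge cm$. Now $Y\le1$, and $d\tilde P/dP$ has all moments bounded. Hölder's inequality gives $EY\ge c(\tilde EY)^{1+\varepsilon}$. ∎

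## 4. Asymptotics at the Boundary of the Support

Let $\ell>0$ be small. A *seed* is an $f\in\mathcal C$ with
$$\operatorname{supp}f\subset[-1,1],\qquad f\le\ell^q,\qquad|f|\ge\ell^{4q}.$$
We say that $X$ has an *island* of scale $\rho$ at $(t,x)$ if, at scale $\rho$ around $x$, $X_t$ vanishes on $\{1\le|y|\le3\}$ and its restriction to $[-1,1]$ is a seed. The *box* of the island is $[t,t+\ell\rho^2]\times[x-2\rho,x+2\rho]$.

**Lemma 4.1.** *Let $f$ be $\Lambda$-tame and $m\le1\wedge\int_{-1/4}^{1/4}f$. For all $\varepsilon,k$ there are $c,C>0$, independent of $f,m,\ell$, such that*
$$\int_1^{T+2}P_f(\text{there is an island of scale }2L\text{ at }(t,0))\,dt\ge c\,\ell^6m^{1+\varepsilon}-C\ell^k.$$

*Proof.* Apply Lemma 3.2 to a pair with $v_0=f$ and $|w_0|=m\wedge m_0$, and restart the clock at $t_1$. On the event in that lemma, write the current state as $g+w$, where $w$ is supported in $[-2,2]$ and contains all the mass in $[-1,1]$. By (3.2), $(F-F')(g+w)\ge c_1|w|$. So if $N_s$ denotes the mass of $X_s$ in $[-L,L]$,
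$$E[N_1\wedge1;X\text{ avoids }\mathcal K]\ge cm^{1+\varepsilon}.$$

Let $\zeta=\inf\{s\ge1:N_s\le\ell^{3q}\}$. Let $D$ be the event that $\zeta\le T$ and $X_\zeta$ vanishes on $\{L\le|x|\le9L\}$. If $X$ avoids $\mathcal K$, then $N_T=0$, so $D$ holds and $N_\zeta=N_1\wedge\ell^{3q}$. Hence $E[N_\zeta;D]\ge c\ell^{3q}m^{1+\varepsilon}$.

On $D$, run the inner and outer parts of $X_\zeta$ for a time $s\in[\ell^6,2\ell^6]$, using (C2). We have $E\langle X_\zeta,\psi\rangle\le C\Lambda$. By Lemma 2.2(c), outside an event of negligible probability the inner part stays in $[-2L,2L]$ and the outer part avoids $[-6L,6L]$. By Lemma 2.1(b) at scale $\ell^3$, the inner part ends below $\ell^q$ with overwhelming probability. By Lemma 2.2(d), its final mass exceeds $c\ell^{3q}$ with conditional probability at least $cN_\zeta\ell^{-3q}$. These properties give an island, and we integrate over $s$. ∎

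Suppose now that $X$ starts from a seed. An island at $(t,x)$ is *safe* if $X$ has so far stayed in $[-\frac32,\frac32]$ and the following has conditional probability at least $1/2$. During the time interval of the box, the solution started from the rest of $X_t$ avoids the box and stays in $[-\frac74,\frac74]$, and it ends below $\ell^{3a/4}$.

For $\alpha>0$ consider the condition
$$\text{for some }\theta>0,\quad b_\theta(1,\lambda)\ge\lambda^{-1-\alpha}\ \text{ for arbitrarily large }\lambda. \tag{4.1}$$

**Proposition 4.2.** *Assume (4.1) and let $\varepsilon>0$ be small. There are arbitrarily small $s$ for which the following holds with $\ell=s^\varepsilon$. There is a random family $\mathcal Q$, independent of the noise, of at most $s^{-4}$ disjoint boxes in $[0,3\ell^2]\times[-\frac32,\frac32]$, of a common scale $\rho\in[s^{1+2\varepsilon},s^{1-\varepsilon}]$, such that for every seed $f$,*
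$$E_f\,\#\{Q\in\mathcal Q:Q\text{ is the box of a safe island}\}\ge s^{a\alpha-3+C\varepsilon}.$$

*Proof.* Take a large $\lambda$ as in (4.1) and put $s^a=2^{a/2}/\lambda$. At scale $\ell$ the seed becomes a function $\tilde f\le\ell\le\theta$ with $|\tilde f|\ge\ell^{3q}$. For $t\in[1,2]$ and $\kappa=t^{a/2}$, Lemma 2.3(b) and scaling give
$$\int b_{\tilde f}(t,x,s^{-a})\,dx\ge\frac{|\tilde f|}{\kappa\theta}\,b_{\kappa\theta}(t,\lambda/\kappa)=\frac{|\tilde f|}\theta\,b_\theta(1,\lambda)\ge s^{a+a\alpha+C\varepsilon}.$$
The part of the integral with $|x|>5/(4\ell)$ is negligible. Lemma 3.1, with $w=u$, $r=s$, $\eta=\varepsilon$ and $\tau=\infty$, now gives
$$\sum_{j<n}\int_1^2\!\!\int_{|x|\le5/(4\ell)}ER_j\,dx\,dt\ge s^{a\alpha+C\varepsilon}.$$
Here $R_j$ is bounded by a constant. Apply (T), Lemma 4.1 and Jensen's inequality, and return to the original scale. We obtain
$$\sum_{j<n}\int_0^{2\ell^2}\!\!\int_{|x|\le4/3}P_f(\text{there is an island of scale }2L\ell\rho_j'\text{ at }(t,x))\,dx\,dt\ge s^{a\alpha+C\varepsilon}.$$

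With overwhelming probability, up to time $2\ell^2$ the solution stays in $[-\frac32,\frac32]$ and below $\ell^{7a/8}$. On this event all these islands are safe. Both assertions follow from Lemmas 2.1(b) and 2.2(c).

Finally, choose $j<n$ uniformly and put $\rho=2L\ell\rho'_j$. Let $\mathcal Q$ consist of the boxes based at those points of a uniformly shifted grid $\rho^2\mathbb Z\times5\rho\mathbb Z$ that lie in the above region. The expected count is the last sum with the $j$th term divided by $5n\rho^3$. ∎

**Proof of Theorem 1.1.** Let $\alpha(\gamma)$ be the infimum of the $\alpha>0$ satisfying (4.1), and set
$$h_\theta(t,\lambda)=E_\theta[e^{-\lambda X(t,0)};X(t,0)>0]=\int_\lambda^\infty b_\theta(t,\lambda')\,d\lambda'.$$
For every $\varepsilon>0$,
$$h_\theta(t,y^{-1-\varepsilon})-e^{-y^{-\varepsilon}}\le P_\theta(0<X(t,0)\le y)\le3h_\theta(t,1/y).$$
By this and scaling, it suffices to show that $\alpha(\gamma)<\infty$ and that $h_\theta(1,\lambda)=\lambda^{-\alpha(\gamma)+o(1)}$ for every $\theta$. The upper bound is immediate from the definition of $\alpha(\gamma)$.

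For the lower bound we may average over time. If $t\in[t_0,1]$ and $\kappa=t^{-a/2}$, then scaling and Lemma 2.3(c) give
$$h_\theta(t,\lambda)=h_{\kappa\theta}(1,\lambda/\kappa)\le t_0^{-a/2}h_\theta(1,t_0^{a/2}\lambda).$$
Also $h_\theta$ is the limit of the corresponding quantities under $P_f$ as $f\uparrow\theta$, by Lemmas 2.3(a) and 2.2(a). So it is enough to bound
$$I(y)=\int_{t_0}^1\!\int_{-1}^1P_f(0<X(t,x)\le y)\,dx\,dt$$
from below, for one fixed $t_0>0$, uniformly over $f$ with $\theta\varphi\le f\le\theta$.

Apply Lemma 4.1 at a small fixed scale $\sqrt{t_0}$. It produces islands whose boxes lie in this region, with time-integrated probability at least $c\ell^6$. An island contains a set of length at least $c\ell^{3q}$ on which $0<X\le\ell^q$. Thus $I(y)\ge y^C$ for small $y$, and so $\alpha(\gamma)<\infty$.

Now take $\alpha>\alpha(\gamma)$, and fix $s,\ell$ as in Proposition 4.2. Define
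$$\Gamma(y)=\inf_{f\text{ seed}}\int_0^\ell\!\!\int P_f\big(0<X(t,x)\le y,\ X\text{ stays in }(-2,2)\text{ up to time }t\big)\,dx\,dt.$$
We have $E|X_t|\ge\ell^{4q}$, and with overwhelming probability $X$ stays below $1$ and inside $(-2,2)$ up to time $\ell$. Hence $\Gamma(1)>0$.

By (C2) and scaling, each safe island of scale $\rho$ contributes at least $\rho^3\Gamma(y)/2$ to the integral at level $\rho^ay$. Proposition 4.2 therefore gives
$$\Gamma(s^{a(1-\varepsilon)}y)\ge s^{a\alpha+C\varepsilon}\,\Gamma(y).$$
Iteration yields $\Gamma(y)\ge cy^{\alpha+C\varepsilon}$ for $y\le1$.

Return to the islands used for $I(y)$. By Lemma 2.2(c), outside an event of negligible probability the rest of the solution avoids the box with conditional probability at least $1/2$. So (C2) gives $I(y)\ge c\Gamma(y)$. Let $\varepsilon\downarrow0$ and $\alpha\downarrow\alpha(\gamma)$. ∎

## 5. Proof of Theorem 1.2

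### 5.1. Non-uniqueness

The key step is the following amplification estimate, proved in Section 6. Note that $\gamma<\gamma_*$ is equivalent to $q^2<6$.

**Proposition 5.1.** *Assume pathwise uniqueness and $\gamma<\gamma_*$. For each $\varepsilon>0$ the following holds for all small $m$. If $(u,v)$ is a pair with $v_0\le1$, $\operatorname{supp}w_0\subset[-1,1]$ and $|w_0|\ge m$, then*
$$P(M_t\ge m^\varepsilon)\ge m^{1+\varepsilon}t^{-q/2}\qquad\text{for all }t\ge m^{-\varepsilon}.$$

**Proof of Theorem 1.2(a).** Suppose that pathwise uniqueness holds, and take $\alpha(\gamma)<\alpha<3-4\gamma$. We use Proposition 4.2 with a small $\varepsilon$ and then a small $s$.

Let $P$ be the law of the noise $\omega$ on $[0,\ell]\times[-2,2]$, viewed as a Brownian sheet. A *switch* for a seed $f$, of weight $h$ and mesh $d$, is a measure $J$ on pairs $(\omega,\omega')$ with total mass $h$ and both marginals at most $P$, such that for $J$-almost every pair:

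(i) the noises $\omega$ and $\omega'$ agree outside a rectangle of diameter at most $d$;

(ii) the corresponding solutions $X,X'$ started at $f$ stay in $(-2,2)$ up to time $\ell$, and
$$X_\ell\le X'_\ell\le1,\qquad|X'_\ell-X_\ell|\ge\ell^q.$$

By (C3), condition (ii) depends only on $\omega$ and $\omega'$. We will find $h>0$ such that every seed has a switch of weight $h$ and mesh $5\cdot2^{-k}$, for every $k$. The construction is explicit, and so is measurable in $f$.

*The case $k=0$.* By Lemmas 2.1(b) and 2.2, each of the events $\{X_\ell=0\}$ and $\{X_\ell\le1,\ |X_\ell|\ge\ell^q\}$, intersected with confinement to $(-2,2)$, has probability at least some $h_0>0$, uniformly over seeds. Let $h=h_0\wedge(s^8/2)$, and take $h$ times the product of the two conditional laws.

*The induction step.* Fix $\mathcal Q$ for the moment, and let $Q\in\mathcal Q$ have scale $\rho$. Define a measure on pairs as follows. Outside $Q$, let $\omega=\omega'$ be a white noise. Require that $Q$ be the box of a safe island, an event determined by the noise before $Q$. Inside $Q$, use the rescaled switch of mesh $5\cdot2^{-k}$ for the seed of that island. Let $J_Q$ be the restriction of this measure to the pairs satisfying (ii). These pairs satisfy (i) with $d=5\cdot2^{-k-1}$.

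We first bound the mass of $J_Q$. The event in the definition of safety is determined by the noise outside $Q$. On this event, at the end of $Q$ both solutions are supported in $[-\frac74,\frac74]$ and
$$X\le X'\le\ell^{3a/4}.$$
Their difference is supported over $Q$ and has mass at least $(\ell\rho)^q$. The later noise is common to both and independent of the past.

Apply Proposition 5.1 at scale $\ell^{3/4}$, with $m=(\ell^{1/4}\rho)^q\ge s^{2q}$ and with $\varepsilon/8q$ in place of $\varepsilon$. At that scale the remaining time lies in $[\ell^{-1/2}/2,\ell^{-1/2}]$. So with conditional probability at least $s^{q+C\varepsilon}$, the final difference has mass at least $\ell^{1/4+3q/4}\ge\ell^q$. The other requirements in (ii) hold with overwhelming conditional probability. Proposition 4.2 and (1.3) now show that, averaged over $\mathcal Q$,
$$\sum_{Q\in\mathcal Q}\|J_Q\|\ge h\,s^{a\alpha-3+q+C\varepsilon}\ge2h \tag{5.1}$$
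if $\varepsilon$ and $s$ are small.

It remains to correct the marginals. The first marginal of $J_Q$ has density at most $g_Q\le1$, where $g_Q$ is the marginal density before the restriction to (ii). This function depends only on the noise before $Q$ and inside $Q$. Its conditional mean, given the noise outside $Q$, is at most $h$. Conditioning on the complement of the later of two distinct boxes gives $E[g_Qg_{Q'}]\le h^2$.

Let $G=\sum_Qg_Q$, and define $G'$ similarly for the second marginal. The measure
$$\frac{\sum_QJ_Q(d\omega,d\omega')}{\max(1,G(\omega),G'(\omega'))}$$
has both marginals at most $P$. Since $(G-1)^+\le G-g_Q$ for every $Q$, the division removes mass at most
$$\sum_QE[g_Q(G-g_Q)]+\sum_QE[g'_Q(G'-g'_Q)]\le2s^{-8}h^2\le h.$$
Average over $\mathcal Q$. By (5.1) the resulting measure has mass at least $h$, and a multiple of it is the required switch.

*Conclusion.* Fix a seed, and let $J_k$ be its switch of mesh $5\cdot2^{-k}$. Let $\Phi(\omega)=|X_\ell|\wedge4$ if $X$ stays in $(-2,2)$, and $\Phi(\omega)=0$ otherwise. By (ii),
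$$\int|\Phi(\omega')-\Phi(\omega)|\,dJ_k\ge h\ell^q\quad\text{for all }k.$$
Choose a bounded Lipschitz function $\Psi$ of the noise in finitely many rectangles with $E|\Phi-\Psi|<h\ell^q/4$. As both marginals are at most $P$, we get $\int|\Psi(\omega')-\Psi(\omega)|\,dJ_k\ge h\ell^q/2$. However, (i) and the uniform continuity of the Brownian sheet show that this integral tends to $0$. This contradiction proves (a). ∎

### 5.2. Uniqueness

**Proof of Theorem 1.2(b).** Take $3-4\gamma<\alpha<\alpha(\gamma)$. Fix a solution $X$ started at $f$, a time horizon, and a small $\theta>0$. For small $r$, let $f_r=f+\theta\chi(r\,\cdot)$, with $\chi$ as in Lemma 2.2. By (C1) there is a solution $Y\ge X$ started at $f_r$ and driven by the same noise.

Let $Y^r$ be the strong solution started at $f_r$ with the Lipschitz coefficient $\min(z^\gamma,r^{-1/2}z)$. With $\phi=e^{-|x|}$, we have $E\langle Y_t-X_t,\phi\rangle\le2\theta$. We will show that $E\langle|Y_t-Y^r_t|,\phi\rangle\to0$ as $r\to0$. Since $Y^r$ is a function of the noise, any two solutions then satisfy $E\langle|X_t-X'_t|,\phi\rangle\le4\theta$, which proves (b).

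The difference $D=Y-Y^r$ solves
$$\partial_tD=\tfrac12D''+(\beta D+g)\dot W,\qquad|\beta|\le r^{-1/2},\quad0\le g\le r^{a-1/2}1_{\{0<Y<r^a\}}.$$
Tile space-time by boxes $Q=[t-r^2,t]\times[x,x+r]$. By linearity $D=\sum D_Q$, where $D_Q$ has source $g1_Q$. Let $E_Q$ be the event that $0<Y<r^a$ somewhere in $Q$.

The process $D_Q$ vanishes until this first happens. From then until the end of $Q$, Gronwall's lemma at scale $r$ bounds its conditional second moment at $y$ by $Cr^{2a}e^{-|y-x|/r}$. Afterwards $|D_Q|$ is dominated by a non-negative solution of the linear equation, whose mean solves the heat equation. Hence at any time up to the horizon,
$$E\langle|D|,\phi\rangle\le Cr^q\sum_Q\phi(x)P(E_Q).$$
As $q-3+a\alpha>0$, it suffices to prove $P(E_Q)\le r^{a\alpha-C\eta}$ for small $\eta$ and $|x|\le1/r$.

If $t\le r^\eta$, the stochastic convolution is below $\theta/4$ on $Q$ with overwhelming probability, so $P(E_Q)$ is negligible.

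Let $t>r^\eta$. Put $\rho=r^{1-\eta}$, $y=\rho^ar^{-\eta}$ and $Z=S_{\rho^2}Y_{t-\rho^2}(x)$. With overwhelming probability, $Y_{t-\rho^2}$ and a fixed Hölder norm of $Y$ on $Q$ are at most $1/r$. When $Y_{t-\rho^2}\le1/r$, a comparison of kernels shows that
$$Z/2\le S_hY_{t-\rho^2}(x')\le2Z\qquad\text{for }|h-\rho^2|\le4r^2,\ |x'-x|\le r,$$
up to negligible errors.

On $\{Z>y\}$, Lemma 2.1(a) at scale $\rho$ and a union bound over a polynomially fine grid show that $Y>r^a$ on $Q$ with overwhelming probability. On $\{Z\le y\}$, Lemma 2.2(a), applied at time $t-2r^2$, bounds the conditional probability of hitting $Q$ by $Cr^{-a}Z$ plus a negligible term.

On the latter event Lemma 2.1(c) gives $E[Y(t,x)^2|\mathcal F_{t-\rho^2}]\le CZy$. By Jensen's inequality, $E[Y(t,x)e^{-Y(t,x)/y}|\mathcal F_{t-\rho^2}]\ge cZ$. So, up to negligible terms,
$$P(E_Q)\le Cr^{-a}b_{f_r}(t,x,1/y)\le Cr^{-a}b_\theta(t,1/y)\le Cr^{-a}(yt^{-a/2})^{1+\alpha}.$$
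The second inequality is Lemma 2.3(c). The third follows from scaling, Lemma 2.3(c) and the failure of (4.1). The right side is at most $r^{a\alpha-C\eta}$. ∎

## 6. Proof of Proposition 5.1

We assume pathwise uniqueness throughout this section. By (C3), replacing $w$ at a stopping time by a smaller non-negative function can only decrease $w$ and $e$ at later times. We call this *cutting* $w$.

The first lemma measures the effect of the extinction of one island.

**Lemma 6.1.** *For all $\Lambda,\varepsilon$ there is a $c>0$ such that if $u_0$ is $\Lambda$-tame and $m\le1\wedge\int_{-1/4}^{1/4}w_0$, then*
$$E\int_0^4\!\int_{-2L}^{2L}e^2\ge cm^{q/2+\varepsilon}.$$

*Proof.* By cutting, we may assume that $m$ is small and that Lemma 3.2 applies. Restart the clock at $t_1$. On the event in that lemma, cut $w$ to $[-2,2]$, keeping its mass in $[-1,1]$. By (3.2), Lemma 3.2 and $u\le v$, for each $t\in[1,2]$ the event
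$$A_t=\{v\text{ avoids }\mathcal K,\ u_t=0\text{ on }[-L,L],\ v_t\not\equiv0\text{ on }[-L,L]\}$$
has probability at least $cm^{1+\varepsilon}$.

Let $\zeta$ be the first time after $1$ at which $u$ vanishes on $[-9L,9L]$. Set $Y=\int_{-L}^Lv_\zeta$ if $\zeta\le2$ and $v_\zeta$ vanishes on $\{L\le|x|\le9L\}$, and $Y=0$ otherwise. On $A_t$ we have $\zeta\le t$, and the solution started at time $\zeta$ from $v_\zeta1_{[-L,L]}$ is alive at time $t$. By Lemma 2.2(b), for $p=q/2+\varepsilon$,
$$cm^{1+\varepsilon}\le E\int_{\zeta\wedge2}^2\big(1\wedge CY(t-\zeta)^{-q/2}\big)\,dt\le CE\big[(Y\wedge1)^{1/p}\big].$$
Hence $E[Y\wedge1]\ge cm^{p(1+\varepsilon)}$.

Let $\ell=m^\varepsilon$. On $\{Y>0\}$, let $z\le v$ be the solution started at time $\zeta$ from the multiple of $v_\zeta1_{[-L,L]}$ with mass $y=c_2\ell^q(Y\wedge1)$. If $c_2$ is small, Cauchy–Schwarz and Lemma 2.2(b) give
$$E\Big[\int_\zeta^{\zeta+\ell^2}\!\!\int z^{2\gamma}\,\Big|\,\mathcal F_\zeta\Big]=E\big[|z_{\zeta+\ell^2}|^2\,\big|\,\mathcal F_\zeta\big]-y^2\ge c\ell^qy.$$
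By Lemma 2.1(c), the contribution of $|x|>2L$ is negligible. By Lemma 2.1(a), the remaining integral has bounded second moment.

Since $E\langle u_{\zeta\wedge2},\psi\rangle\le C\Lambda$, Lemma 2.2(c) shows that the probability that $\zeta\le2$ and $u$ hits $[\zeta,\zeta+\ell^2]\times[-2L,2L]$ is negligible. Where $u$ vanishes, $e\ge z^\gamma$. We obtain the lower bound $c\ell^{2q}m^{p(1+\varepsilon)}$, and $\varepsilon$ was arbitrary. ∎

One island loses a power of $m$. The next lemma recovers it by using islands at a small scale, and is the only place where $q^2<6$ is needed.

**Lemma 6.2.** *Let $q^2<6$. There are $\nu\in(0,1)$ and $\delta_0,c_0>0$ such that the following holds for all small $m$. If $u_0(x)\le\delta_0(1+|x|)$, $\operatorname{supp}w_0\subset[-1,1]$ and $|w_0|=m$, then*
$$P\Big(\sup_{t\le2}M_t\ge m^\nu\Big)\ge c_0m^{1-\nu}.$$

*Proof.* Let $\tau=\inf\{t:M_t\ge m^\nu\}$, and suppose that $E[M_\tau;\tau\le2]<c_0m$. For a small $\eta$, define $r$ by $r^{q(1-\eta)}=m^\nu$. For $(t,x)\in[1,2]\times[-1,1]$, put
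$$\Delta(t,x)=e^{-u(t,x)/r^a}-e^{-v(t,x)/r^a}.$$
If $\delta_0$ is small, Lemma 2.2(a) gives $P(u(t,x)=0)\ge1/2$. So $E\Delta\ge2c_1m$ by (3.1).

On $\{\tau<t\}$, Lemmas 2.3(a) and 2.2(a) give
$$E[\Delta(t,x)|\mathcal F_\tau]\le C(t-\tau)^{-a/2}S_{2(t-\tau)}w_\tau(x).$$
Since $a<2$, the integral of this over $(t,x)$ is at most $CM_\tau$. For small $c_0$ we conclude that $\iint E[\Delta;\tau\ge t]\ge c_1m$.

Now $\Delta\le r^{-a}we^{-u/r^a}$, and $R_j\le r^{-q\eta}$ on $\{\tau\ge t_j\}$. By Lemma 3.1 there is a $j$ with
$$\int_1^2\!\int_{-1}^1E[R_j\wedge1;\tau\ge t_j]\,dx\,dt\ge mr^{3q\eta}. \tag{6.1}$$

Let $Q(t,x)=[t_j,t]\times[x-C\rho_j,x+C\rho_j]$. By (T) and Lemma 6.1 at scale $\rho_j'$,
$$E\Big[\iint_{Q(t,x)}e^2\,\Big|\,\mathcal F_{t_j}\Big]\ge c\rho_j^{2q}(R_j\wedge1)^{q/2+\eta}.$$
Each space-time point belongs to $Q(t,x)$ for a set of $(t,x)$ of measure at most $C\rho_j^3$. On $\{\tau\ge t_j\}$ the box ends before $\hat\tau=\tau\wedge2+\rho_0^2$. Integrate over $(t,x)$, and use (6.1), Jensen's inequality and $2q>3$. This gives
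$$E\langle M\rangle_{\hat\tau}\ge c\,r^{2q-3}\,(mr^{3q\eta})^{q/2+\eta}. \tag{6.2}$$

On the other hand, $E\langle M\rangle_{\tau\wedge2}\le EM_{\tau\wedge2}^2\le m^{1+\nu}$. Since $\rho_0^q\le m^\nu$, (2.2) then gives
$$E\langle M\rangle_{\hat\tau}\le Cm^{1+\nu}. \tag{6.3}$$

As $\nu\uparrow1$ and $\eta\downarrow0$, the power of $m$ in (6.2) tends to $2-3/q+q/2$, while the power in (6.3) tends to $2$. The first is smaller exactly when $q^2<6$. For suitable $\nu$ and $\eta$, (6.2) and (6.3) are therefore incompatible for small $m$. ∎

**Proof of Proposition 5.1.** Choose $n$ with $\nu^n<\varepsilon/2$, and then $\eta>0$ with $3qn^2\eta<\varepsilon$. For $0\le j\le n$ put
$$m_j=m^{\nu^j},\qquad L_j=m^{-j\eta},\qquad\tau_j=\inf\{t:M_t\ge m_j\}.$$
Thus $\tau_0=0$.

Outside an event of negligible probability, two things hold at time $\tau_{j-1}$ on $\{\tau_{j-1}\le3L_{j-1}^2\}$. First, $u\le\delta_0L_j^a(1+|x|/L_j)$ for all $x$. This follows from Lemma 2.1(b) at scale $L_{j-1}$ and a union bound over intervals. Second, $w$ has mass at most $m^2$ outside $[-L_j/2,L_j/2]$. This follows by optional stopping of the martingales $\langle w_t,\exp(\pm x/L_{j-1}-t/2L_{j-1}^2)\rangle$.

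Cut $w$ to $[-L_j,L_j]$ and to mass $m_{j-1}/2$, and apply Lemma 6.2 at scale $L_j$. The level reached is $L_j^{q(1-\nu)}(m_{j-1}/2)^\nu\ge m_j$. So for every $k$,
$$P(\tau_j\le3L_j^2)\ge c\,m_{j-1}^{1-\nu}L_j^{-q}\,P(\tau_{j-1}\le3L_{j-1}^2)-O(m^k).$$
It follows that
$$P(\tau_n\le3L_n^2)\ge c\,m^{1-\nu^n+qn^2\eta},$$
and we have $3L_n^2\le m^{-\varepsilon}\le t$.

Finally, cut $w$ to mass $m_n$ at time $\tau_n$. By (2.2) and the Paley–Zygmund inequality, $M_t\ge m_n/2\ge m^\varepsilon$ with conditional probability at least $cm_nt^{-q/2}$. The product of the two bounds is at least $m^{1+\varepsilon}t^{-q/2}$ for small $m$. ∎

## References

[1] I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* 90 (1999).

[2] K. Burdzy, C. Mueller and E. Perkins. Nonuniqueness for nonnegative solutions of parabolic stochastic partial differential equations. *Illinois J. Math.* 54 (2010).

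[3] Y.-T. Chen. Pathwise nonuniqueness for the SPDEs of some super-Brownian motions with immigration. *Ann. Probab.* 43 (2015).

[4] J. T. Cox, K. Fleischmann and A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Related Fields* 105 (1996).

[5] C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical percolation. *Acta Math.* 205 (2010).

[6] T. Hughes and E. Perkins. On the boundary of the zero set of super-Brownian motion and its local time. arXiv:1802.03681.

[7] P.-S. Li and Z. Sun. Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion. arXiv:2612.17220.

[8] P.-S. Li, J. Xiong and X. Yang. Pathwise uniqueness for the stochastic heat equation with a 3/4-Hölder diffusion coefficient. arXiv:2611.26544.

[9] C. Mueller, L. Mytnik and E. Perkins. Nonuniqueness for a parabolic SPDE with $\frac34-\varepsilon$-Hölder diffusion coefficients. *Ann. Probab.* 42 (2014).

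[10] C. Mueller, L. Mytnik and E. Perkins. On the boundary of the support of super-Brownian motion. *Ann. Probab.* 45 (2017). arXiv:1512.08610.

[11] C. Mueller and E. Perkins. The compact support property for solutions to the heat equation with noise. *Probab. Theory Related Fields* 93 (1992).

[12] L. Mytnik. Weak uniqueness for the heat equation with noise. *Ann. Probab.* 26 (1998).

[13] L. Mytnik and E. Perkins. Pathwise uniqueness for stochastic heat equations with Hölder continuous coefficients: the white noise case. *Probab. Theory Related Fields* 149 (2011).

[14] T. Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. *Canad. J. Math.* 46 (1994).

[15] *Pathwise uniqueness and nonuniqueness for the nonnegative stochastic heat equation.* Preprint, arXiv:2612.24333.

[16] *A sharp threshold for pathwise uniqueness in the stochastic heat equation with stable branching.* Preprint, arXiv:2612.29204.
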